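\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\z}{\mathbf z}

\begin{document}

\title{Sharp Convergence Rates for Generalised Particle Filters\\ with Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The filter of Crisan and Li approximates the conditional law of a partially observed diffusion by $n$ Gaussian measures whose covariances are proportional to a parameter $\alpha$. Its known convergence rate, uniform on a time interval, requires smooth bounded coefficients and test functions with eight derivatives. We show that for test functions of H\"older regularity $s\in(0,2]$ the error is of order $n^{-1/2}+\alpha^{s/2}$. When the sensor function is bounded, this holds in every $L^p$. When the drift and the sensor function grow linearly, as for the Kalman--Bucy and Bene\v s filters, it holds for $p<2$, provided that the diffusion coefficient is bounded and the initial law on $\R^d$ has a moment of order greater than $dp/(2-p)$. Examples show that the rate, the range of $p$ and the order of the moment are all optimal.
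\end{abstract}

\section{Introduction}

In stochastic filtering one seeks the conditional law $\pi_t$ of a \emph{signal} $X_t$ given the past of an \emph{observation} process $Y$. Here $X$ is a diffusion with drift $f$ and diffusion coefficient $\sigma$, and $Y$ is a noisy record of $h(X)$, where $h$ is the sensor function. Apart from a few special models, $\pi_t$ must be computed numerically. Classic particle filters do this with weighted Dirac measures, which are resampled at regular times. Crisan and Li \cite{CL} replaced the Dirac measures by Gaussian ones, following a tradition that goes back to \cite{AS}. Their approximation is
\[
\pi^n_t=\sum_{j=1}^n\bar a_j(t)\,\Gamma_{v_j(t),\omega_j(t)},
\]
where $\Gamma_{v,\omega}$ is the Gaussian measure with mean $v$ and covariance $\omega$. The covariances are proportional to a parameter $\alpha\in[0,1]$, and $\alpha=0$ gives the classic filter. Resampling is either multinomial or by the tree based branching algorithm (TBBA) of Crisan and Lyons \cite{CLy}.

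The main theorem of \cite{CL} states that
\begin{equation}\label{eq.CL}
\E\Big[\sup_{t\le T}|\pi^n_t(\varphi)-\pi_t(\varphi)|\Big]\le \frac{C(T,\varphi)}{\sqrt n}
\end{equation}
when $\alpha\propto n^{-1/2}$, the coefficients $f,\sigma,h$ are bounded, and $f,\sigma$ have six, $h$ has two and $\varphi$ has eight bounded derivatives. That paper also states $L^p$ bounds at a fixed time for multinomial resampling, and leaves the case of the TBBA with $p>2$ unresolved. The sequel \cite{CL2} gives a central limit theorem for $\alpha=n^{-a}$, $0<a\le1/2$, and test functions with six derivatives. For $\alpha=0$ and bounded $h$, the rate $n^{-1/2}$ is classical; see \cite{DMM}, \cite{Cr} and Chapter 9 of \cite{BC}. Bounds with the supremum over time inside the expectation are given in \cite{BC} for smooth test functions, and in \cite{KS} for negative Sobolev norms and rapidly decreasing $h$.

Boundedness of $h$ excludes the Kalman--Bucy filter, and also the Bene\v s filter on which the algorithm is tested in \cite{CL}. More is known for observations in discrete time. Discretely observed diffusions are studied in \cite{DJP}. For a fixed observation sequence, unbounded test functions and weights are treated in \cite{HSL} and \cite{MS}. Recently Del Moral and Gerber \cite{DMG} obtained high probability bounds along whole trajectories for non-compact models, with the rate $n^{-1/2}$ up to a logarithm, when the observations satisfy a compatibility condition. For fixed observations the error is governed by the second moment of the weights \cite{APSS}. To obtain \eqref{eq.CL} one has to average this quantity over the observations, and for unbounded $h$ its expectation may be infinite.

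\subsection{Contribution of the paper}

We find the order of the error in terms of $n$, $\alpha$ and the regularity of $\varphi$, and we remove the boundedness of $f$ and $h$. The algorithm is unchanged, either resampling rule may be used, and no ellipticity is assumed.

\begin{maintheorem}
Let $0<s\le2$. Let $f,\sigma,h$ be Lipschitz, with $(s-1)$-H\"older derivatives if $s>1$. Then for all $n\ge1$, $\alpha\in[0,1]$ and $\varphi\in C^s_b(\R^d)$,
\[
\E\Big[\sup_{t\le T}|\pi^n_t(\varphi)-\pi_t(\varphi)|^p\Big]^{1/p}\le C\big(n^{-1/2}+\alpha^{s/2}\big)\|\varphi\|_s .
\]
This holds for every $p<\infty$ if the coefficients are bounded. If only $\sigma$ is bounded, it holds for $1\le p<2$, provided that $\pi_0$ has a moment of order greater than $dp/(2-p)$.
\end{maintheorem}

In particular, \eqref{eq.CL} holds with two derivatives of $\varphi$ in place of eight. It holds for every H\"older function if $\alpha=O(n^{-1/s})$. We are not aware of an earlier bound of the form \eqref{eq.CL} for general Lipschitz $h$, even when $\alpha=0$. We also cover test functions of polynomial growth.

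It is natural to hope for \eqref{eq.CL} with all bounded continuous test functions, all Lipschitz models and all $L^p$ norms. We disprove each of these three extensions. We also show that both terms of the bound are attained and that the moment condition cannot be relaxed to its endpoint.

The proof does not use the evolution equation for $\pi^n$. We view the algorithm as an ordinary particle filter for a perturbed signal. The law of this signal is an even function of $\sqrt\alpha$, so the bias is a second difference; antithetic cancellations of this kind are familiar from multilevel Monte Carlo \cite{GS}. For the fluctuations we start from the standard martingale decomposition of the unnormalised error \cite{DM}. The main new step is to cut the path space into cells on which $h(X)$ varies little, and to dominate the error by the posterior mean of the relative error in the cell that contains the true signal. A cell of probability $\sP(A)$ then contributes about $n^{-p/2}\sP(A)^{1-p/2}$ to the $p$th moment. For $p=1$ the resulting sum resembles the condition of Gin\'e and Zinn \cite{GZ} for empirical processes indexed by Lipschitz functions.

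Section 2 sets up the filtering problem and states the results. Section 3 recalls the algorithm and gives a moment inequality for the resampling step. Section 4 proves the upper bounds and Section 5 contains the examples. Two lemmas are proved in the Appendix.

\subsection{Notations}
\begin{itemize}
\item $[g]_{C^s(D)}$, for $0<s\le1$, is the $s$-H\"older seminorm on $D$, and $\|g\|_{C^s(D)}=\sup_D|g|+[g]_{C^s(D)}$. For $1<s\le2$ we put $\|g\|_{C^s(D)}=\sup_D|g|+\|\nabla g\|_{C^{s-1}(D)}$.
\item $\|\varphi\|_s=\|\varphi\|_{C^s(\R^d)}$, and $C^s_b(\R^d)$ is the space on which this norm is finite. Thus $s=1$ asks only that $\varphi$ be bounded and Lipschitz.
\item $\|\varphi\|_{s,r}=\sup_{R\ge1}R^{-r}\|\varphi\|_{C^s(\{|x|\le R\})}$ for $r\ge0$, so that $\|\varphi\|_{s,0}=\|\varphi\|_s$.
\item $[x]$ and $\{x\}$ are the integer and fractional parts of a real number $x$.
\item $C$ and $c$ are positive constants that may change from line to line. They may depend on the model, on $T$, on the parameters $\delta,\beta$ of Section 3 and on the exponents in use. They never depend on $n$ or $\alpha$, and in the upper bounds they do not depend on $\varphi$.
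\end{itemize}

\section{The Filtering Problem and Key Results}

On a probability space $(\Omega,\mathcal F,\PP)$, let the signal $X\in\R^d$ and the observation $Y\in\R^m$ be given by
\[
X_t=X_0+\int_0^tf(X_\tau)\,d\tau+\int_0^t\sigma(X_\tau)\,dV_\tau,\qquad Y_t=\int_0^th(X_\tau)\,d\tau+W_t .
\]
Here $V$ and $W$ are standard Brownian motions, $X_0$ has law $\pi_0$, and the three are independent. Let $(\Y_t)$ be the augmented filtration of $Y$, and let $\pi_t(\varphi)=\E[\varphi(X_t)\mid\Y_t]$. On a bounded time interval we have $d\PP=Z\,d\tilde\PP$, where $Y$ is a Brownian motion independent of $X$ under $\tilde\PP$ and
\[
Z_t=\exp\Big(\int_0^th(X_\tau)\cdot dY_\tau-\frac12\int_0^t|h(X_\tau)|^2d\tau\Big).
\]
The Kallianpur--Striebel formula reads $\pi_t(\varphi)=\rho_t(\varphi)/\rho_t(\one)$, with $\rho_t(\varphi)=\tilde\E[Z_t\varphi(X_t)\mid\Y_t]$.

Fix $T>0$ and $s\in(0,2]$. Our regularity assumption is the following.
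\begin{itemize}
\item[(A)] The functions $f,\sigma,h$ are globally Lipschitz. If $s>1$, they are differentiable and their derivatives are globally $(s-1)$-H\"older.
\end{itemize}
We consider two regimes, one for bounded and one for unbounded sensor functions.
\begin{itemize}
\item[(B)] $1\le p<\infty$, $h$ is bounded, and either $f$ and $\sigma$ are bounded or $\pi_0$ has moments of all orders.
\item[(U)] $1\le p<2$, $\sigma$ is bounded, and $\pi_0$ has a finite moment of some order $q_0>dp/(2-p)$.
\end{itemize}
Let $\pi^n$ be the approximation of Section 3, with either correction mechanism, and put
\[
e_n(\varphi)=\sup_{t\in[0,T]}|\pi^n_t(\varphi)-\pi_t(\varphi)| .
\]

\begin{theorem}\label{thm.main}
Assume (A), and either (B) or (U). There is a constant $C$ such that for all $n\ge1$, $\alpha\in[0,1]$ and $\varphi\in C^s_b(\R^d)$,
\begin{equation}\label{eq.main}
\E\big[e_n(\varphi)^p\big]^{1/p}\le C\big(n^{-1/2}+\alpha^{s/2}\big)\|\varphi\|_s .
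\end{equation}
Under (B) the same bound holds with $\tilde\E$ in place of $\E$.
\end{theorem}

\begin{theorem}\label{thm.poly}
Assume (A), that $\sigma$ is bounded and that $\pi_0$ has moments of all orders. Let $1\le p<2$, $r\ge0$ and $C_0>0$. There is a constant $C$ such that
\[
\E\big[e_n(\varphi)^p\big]^{1/p}\le Cn^{-1/2}\|\varphi\|_{s,r}\qquad\text{whenever }\alpha\le C_0n^{-1/s}.
\]
\end{theorem}

The next theorem shows that Theorem \ref{thm.main} is sharp.

\begin{theorem}\label{thm.sharp}
\begin{enumerate}
\item[(i)] Let $d=1$ and let $\pi_0$ be uniform on $\{-1,1\}$. For any Lipschitz coefficients there is $\varphi\in C^s_b(\R)$ with $\E[e_n(\varphi)]\ge c(n^{-1/2}+\alpha^{s/2})$ for all $n$ and $\alpha$.
\item[(ii)] Let $1\le s<2$ and $T>\delta$. There are bounded coefficients satisfying (A), an initial law and a smooth bounded $\varphi$ with bounded derivatives such that $\E[e_n(\varphi)]\ge c\,\alpha^{s/2}$ for all $n$ and $\alpha$.
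\item[(iii)] Let $d=1$, $f=h=0$, $\sigma=1$ and $\pi_0=\Gamma_{0,1}$. For every choice of $\alpha=\alpha_n$ there is a bounded continuous $\varphi$ with $\sup_n\sqrt n\,\E[e_n(\varphi)]=\infty$.
\item[(iv)] Let $f=0$, $\sigma=0$, $h(x)=x$ and $\varphi(x)=\cos(\pi x_1)$. For every choice of $\alpha=\alpha_n$ we have $n^{p/2}\E[e_n(\varphi)^p]\to\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $1\le p<2$, $d\ge1$, and $\pi_0$ is a suitable law with a finite moment of order $dp/(2-p)$;
\item[(b)] $p=2$, $d=1$, and $\pi_0$ is a suitable sub-Gaussian law;
\item[(c)] $p>2$, $d=1$, and $\pi_0$ is a centred Gaussian law with large enough variance.
\end{enumerate}
\item[(v)] There are a model with $f=0$, linear $\sigma$ and $h$, and $\pi_0$ having moments of all orders, and a smooth bounded $\varphi$ with bounded derivatives, such that $\sqrt n\,\E[e_n(\varphi)]\to\infty$ for $\alpha=0$.
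\end{enumerate}
\end{theorem}

\section{The Approximating System with Gaussian Mixtures}

We recall the algorithm of \cite{CL}, written in dimension $d$. Fix a time step $\delta>0$ and a smoothing parameter $\beta>0$. Put $t_k=k\delta$ and $I_k=[t_k,t_{k+1})$. All the random inputs below are independent of $(X,Y)$.

\textbf{Initialisation}: The means $v_1(0),\dots,v_n(0)$ are drawn independently from $\pi_0$.

\textbf{Recursion}: For $t\in I_k$, and with independent Brownian motions $V^{(j)}$,
\begin{equation}\label{eq.alg}
\left\{
\begin{aligned}
a_j(t)&=1+\int_{t_k}^ta_j(\tau)h(v_j(\tau))\cdot dY_\tau,\\
v_j(t)&=v_j(t_k)+\int_{t_k}^tf(v_j(\tau))\,d\tau+\sqrt{1-\alpha}\int_{t_k}^t\sigma(v_j(\tau))\,dV^{(j)}_\tau,\\
\omega_j(t)&=\alpha\Big(\beta\,\mathrm{Id}+\int_{t_k}^t\sigma\sigma^\top(v_j(\tau))\,d\tau\Big).
\end{aligned}\right.
\end{equation}
We set $\bar a_j=a_j/\sum_la_l$ and $\pi^n_t=\sum_j\bar a_j(t)\Gamma_{v_j(t),\omega_j(t)}$.

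\textbf{Correction}: At time $t_{k+1}$, points $x_j$ are drawn independently from $\Gamma_{v_j(t_{k+1}-),\omega_j(t_{k+1}-)}$. Particle $j$ is replaced by $o_j$ offspring, all with mean $x_j$, where $\sum_jo_j=n$. The offspring are relabelled and restart \eqref{eq.alg}.

The vector $(o_j)$ is drawn with fresh randomness, given the weights $\bar a_j=\bar a_j(t_{k+1}-)$. In \emph{multinomial resampling} it records $n$ independent draws from $(\bar a_j)$. In the \emph{TBBA} the particles are the leaves of a fixed binary tree. A node $\nu$ has weight $w_\nu$, the sum of $n\bar a_j$ over the leaves below it. The root receives $n$ offspring. Each node divides its offspring between its two children, using only their number and fresh randomness, in such a way that every node $\nu$ receives $[w_\nu]$ or $[w_\nu]+1$ offspring, with mean $w_\nu$. The version in Section 9.2.1 of \cite{BC} uses the tree that splits off one leaf at a time. For both mechanisms $\E[o_j]=n\bar a_j$.

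As in \cite{CL}, define the continuous process $\xi^n$ and the unnormalised approximation $\rho^n$ by
\[
\xi^n_0=1,\qquad \xi^n_t=\xi^n_{t_k}\,\frac1n\sum_{j=1}^na_j(t)\quad(t\in I_k),\qquad \rho^n_t=\xi^n_t\pi^n_t .
\]

We use the fact that $L^b$ has martingale type 2 (\cite{Pi}; see also Section 3.5 of \cite{HNVW}). Precisely, let $B$ be a separable closed subspace of an $L^b$ space, $2\le b<\infty$, and let $2\le u<\infty$. Then $B$-valued martingale differences $d_1,\dots,d_n$ satisfy
\begin{equation}\label{eq.type}
\E\Big\|\sum_{l=1}^nd_l\Big\|^u\le C\,\E\Big(\sum_{l=1}^n\|d_l\|^2\Big)^{u/2}\le Cn^{u/2-1}\sum_{l=1}^n\E\|d_l\|^u,
\end{equation}
where $C$ depends only on $b$ and $u$.

\begin{lemma}\label{lem.resampling}
Let $B$ and $u$ be as above. For both mechanisms, and for deterministic weights $\bar a_j$ and vectors $g_j\in B$,
\[
\E\Big\|\sum_{j=1}^n(o_j-n\bar a_j)g_j\Big\|^u\le Cn^{u/2}\sum_{j=1}^n\bar a_j\|g_j\|^u .
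\]
\end{lemma}
\begin{proof}
See Appendix A.1.
\end{proof}

For scalar sums, related estimates follow from negative dependence; see \cite{Ku} for tree based sampling and \cite{GCW} for a closely related scheme. Our proof reads the TBBA as a form of pivotal sampling \cite{DT}.

\section{Convergence Analysis}

Throughout this section we assume (A), and either (B) or (U). We fix $\varphi$ with $\|\varphi\|_{s,r}\le1$. Here $r=0$, except that any $r\ge0$ is allowed when (U) holds and $\pi_0$ has moments of all orders. Fix $N$ with $t_N>T$. Suprema over an unspecified range of times are taken over $[0,t_N)$.

\subsection{The Perturbed Signal and the Bias}

Let $V'$ be an independent copy of $V$, and let $G_0,\dots,G_{N-1}$ be independent standard Gaussian vectors in $\R^d$. Put $\Theta=(X_0,V,V',(G_k))$, and let $\Xi$ collect all the random inputs of the algorithm. We work on a product space on which $Y$, $\Theta$ and $\Xi$ are independent under $\tilde\PP$. The symbols $\sE$ and $\sP$ denote integration over $(\Theta,\Xi)$ with $Y$ frozen.

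For $\eps\in[-1,1]$, let $v^\eps_0=X_0$ and, for $t\in I_k$,
\begin{equation}\label{eq.perturbed}
\begin{aligned}
v^\eps_t&=v^\eps_{t_k}+\int_{t_k}^tf(v^\eps_\tau)\,d\tau+\sqrt{1-\eps^2}\int_{t_k}^t\sigma(v^\eps_\tau)\,dV_\tau,\\
U^\eps_t&=v^\eps_t+\eps\Big(\sqrt\beta\,G_k+\int_{t_k}^t\sigma(v^\eps_\tau)\,dV'_\tau\Big),\qquad\qquad v^\eps_{t_{k+1}}=U^\eps_{t_{k+1}-}.
\end{aligned}
\end{equation}
Thus $v^0=U^0=X$. The usual moment estimates, applied on each $I_k$, show that $\sup_t|\sigma(v^\eps_t)|$ has moments of all orders, uniformly in $\eps$. So does $[v^\eps]_{C^{1/4}(I_k)}$ under (B), by Kolmogorov's criterion. So does $\sup_t(|v^\eps_t|+|U^\eps_t|)$ if $\pi_0$ has moments of all orders.

Define $Z^\eps$ as $Z$ was defined, with $v^\eps$ in place of $X$. We use Karandikar's pathwise version of the stochastic integral \cite{Ka}, so that $Z^\eps$ and the weights in \eqref{eq.alg} are fixed Borel functions of the paths involved. Given $\Theta$, the process $Z^\eps$ is an exponential martingale with deterministic integrand. Hence $\PP^\eps=Z^\eps_{t_N}\tilde\PP$ is a probability measure, and $\PP^0=\PP$. Under $\PP^\eps$ the law of $(\Theta,\Xi)$ is unchanged, and
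\[
W^\eps_t=Y_t-\int_0^th(v^\eps_\tau)\,d\tau
\]
is a Brownian motion independent of $(\Theta,\Xi)$. Put
\[
\rho^\eps_t(\varphi)=\sE\big[Z^\eps_t\varphi(U^\eps_t)\big].
\]
This process is right-continuous, and it is continuous for $\varphi=\one$. To see this, restrict $\sE$ to the event $\{\sup_t(|v^\eps_t|+|U^\eps_t|)\le R\}$, where dominated convergence applies, and let $R\to\infty$ using Doob's weak $L^1$ inequality. Suprema of errors may therefore be taken over rational times. Replacing $(V',(G_k))$ by its negative shows that
\begin{equation}\label{eq.even}
\rho^{-\eps}=\rho^\eps .
\end{equation}

From now on $\eps=\sqrt\alpha$, and we abbreviate the superscripts $\pm\eps$ to $\pm$. We say that a process is $O(\theta)$ if its supremum over time has $L^q$ norm at most $C_q\theta$ for every $q<\infty$. For $g\in\{f,\sigma,h\}$, assumption (A) and Taylor's formula give
\begin{equation}\label{eq.second}
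|g(x^+)+g(x^-)-2g(x)|\le C\big(|x^++x^--2x|+|x^+-x|^{s\vee1}+|x^--x|^{s\vee1}\big).
\end{equation}
The same holds for $g=\varphi$, with $s$ in place of $s\vee1$ and the additional factor $(1+|x|+|x^+|+|x^-|)^r$.

\begin{lemma}\label{lem.coupling}
The processes $v^\pm-X$ and $U^\pm-X$ are $O(\eps)$. The processes $v^++v^--2X$ and $U^++U^--2X$ are $O(\eps^s)$.
\end{lemma}
\begin{proof}
For $t\in I_k$,
\[
v^\pm_t-X_t=\int_0^t\big(f(v^\pm)-f(X)\big)d\tau+\int_0^t\big(\sigma(v^\pm)-\sigma(X)\big)dV+J^\pm_t,
\]
where
\[
J^\pm_t=\big(\sqrt{1-\eps^2}-1\big)\int_0^t\sigma(v^\pm)\,dV\pm\eps\Big(\sqrt\beta\sum_{i<k}G_i+\int_0^{t_k}\sigma(v^\pm)\,dV'\Big).
\]
Since $J^\pm=O(\eps)$, the Burkholder--Davis--Gundy and Gronwall inequalities give $v^\pm-X=O(\eps)$. Now add the two equations. The $G_i$ cancel and $\sigma(v^+)-\sigma(v^-)=O(\eps)$, so $J^++J^-=O(\eps^2)$. By \eqref{eq.second} and the same two inequalities, $v^++v^--2X=O(\eps^{s\vee1})$. Finally, \eqref{eq.perturbed} shows in the same way that $U^\pm-v^\pm=O(\eps)$, and that the sum of these two differences is $O(\eps^2)$.
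\end{proof}

\begin{proposition}\label{prop.bias}
Let
\[
D(\varphi)=\sup_t\frac{|\rho^\eps_t(\varphi)-\rho_t(\varphi)|}{\rho^\eps_t(\one)\vee\rho_t(\one)} .
\]
Then $\|D(\varphi)\|_{L^q(\PP)}\le C\alpha^{s/2}$ for every $q<\infty$.
\end{proposition}
\begin{proof}
Let $\bar Z=\frac13(Z^0+Z^++Z^-)$ and $\bar\PP=\frac13(\PP^0+\PP^++\PP^-)$. Put $\Delta^\pm=h(v^\pm)-h(X)$, $\Delta^0=0$, and
\[
\ell^\pm_t=\log\frac{Z^\pm_t}{Z^0_t}=\int_0^t\Delta^\pm\cdot\big(dY-h(X)\,d\tau\big)-\frac12\int_0^t|\Delta^\pm|^2d\tau .
\]
For $\iota\in\{0,+,-\}$ we have $dY-h(X)\,d\tau=dW^\iota+\Delta^\iota d\tau$, and $W^\iota$ is a Brownian motion under $\PP^\iota$. By Lemma \ref{lem.coupling} and \eqref{eq.second}, $\Delta^\pm=O(\eps)$ and $\Delta^++\Delta^-=O(\eps^s)$. Hence
\[
\ell^\pm=O(\eps),\qquad \ell^++\ell^-=O(\eps^s)
\]
under each $\PP^\iota$, and so under $\bar\PP$.

Write $\varphi^\iota_t=\varphi(U^\iota_t)$. We have the identity
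\begin{align*}
Z^+\varphi^++Z^-\varphi^--2Z^0\varphi^0
={}&(Z^++Z^--2Z^0)\varphi^0+Z^0(\varphi^++\varphi^--2\varphi^0)\\
&+\sum_\pm(Z^\pm-Z^0)(\varphi^\pm-\varphi^0).
\end{align*}
Since $|e^x-1|\le|x|(1\vee e^x)$ and $|e^x-1-x|\le x^2(1\vee e^x)$, its absolute value at time $t$ is at most $3\bar Z_tR_t$, where
\[
R=|\varphi^0|\Big(|\ell^++\ell^-|+\sum_\pm(\ell^\pm)^2\Big)+|\varphi^++\varphi^--2\varphi^0|+\sum_\pm|\ell^\pm|\,|\varphi^\pm-\varphi^0| .
\]
By the preceding bounds and Lemma \ref{lem.coupling}, $R=O(\eps^s)$ under $\bar\PP$. By \eqref{eq.even} and Bayes' formula,
\[
2|\rho^\eps_t(\varphi)-\rho_t(\varphi)|\le3\,\sE[\bar Z_tR_t]=\big(\rho_t(\one)+2\rho^\eps_t(\one)\big)\,\bar\E[R_t\mid\Y_t].
\]
Thus $D(\varphi)\le\frac32\sup_t\bar\E[\sup_\tau R_\tau\mid\Y_t]$. Doob's inequality under $\bar\PP$ and the bound $\PP\le3\bar\PP$ complete the proof.
\end{proof}

\subsection{The Particle System with Frozen Observations}

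In this subsection and the next we write $v$ and $Z$ for $v^\eps$ and $Z^\eps$, and we put $\xi_t=\rho^\eps_t(\one)$.

The $k$th \emph{block} of the perturbed signal is $\zeta_k=(v|_{I_k},v_{t_{k+1}})$. The blocks form a Markov chain, and we call $\z^k=(\zeta_0,\dots,\zeta_k)$ a \emph{line}. For $t\in I_k$, the formulas \eqref{eq.alg} assign to a block a weight $a_t$ and a covariance $\omega_t$, and $Z_t=Z_{t_k}a_t(\zeta_k)$. Given $v$ on $[0,t_{k+1})$, the law of $U^\eps_t$ is $\Gamma_{v_t,\omega_t}$.

In the same way, particle $j$ produces on $I_k$ the block $(v_j|_{I_k},x_j)$. Given $Y$ and the past, the $n$ blocks are independent, and each is drawn from the transition kernel of $(\zeta_k)$ started at the block of its parent. Let $\z^k_j$ be the line formed by the blocks of particle $j$ and its ancestors. For a function $F$ of lines, which may depend on $Y$, put
\[
\gamma^n_k(F)=\frac{\xi^n_{t_k}}n\sum_{j=1}^nF(\z^k_j),\qquad \gamma_k(F)=\sE\big[Z_{t_k}F(\z^k)\big].
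\]
With $\Phi_t=\Gamma_{v_t,\omega_t}(\varphi)$ we then have
\begin{equation}\label{eq.repr}
\rho^n_t(\varphi)=\gamma^n_k(a_t\Phi_t),\qquad \rho^\eps_t(\varphi)=\gamma_k(a_t\Phi_t),\qquad t\in I_k .
\end{equation}
Finally, let $\Omega_k=\{\xi^n_{t_i}\le2\xi_{t_i}\text{ for all }i\le k\}$.

\begin{lemma}\label{lem.frozen}
For $F\ge0$ we have $\sE[\gamma^n_k(F)]=\gamma_k(F)$. If $B$ and $u$ are as in \eqref{eq.type} and $F$ takes values in $B$, then
\[
\sE\big[\one_{\Omega_k}\|\gamma^n_k(F)-\gamma_k(F)\|^u\big]\le\frac C{n^{u/2}}\sum_{i=0}^k\xi_{t_i}^{u-1}\,\sE\big[Z_{t_i}^{1-u}\|Z_{t_k}F(\z^k)\|^u\big]
\]
whenever the right-hand side is finite.
\end{lemma}
\begin{proof}
Let $\mathcal H_i$ be generated by the lines $\z^l_j$ with $l\le i$, and let $\mathcal H_{-1}$ be trivial. Then $\xi^n_{t_i}$ is $\mathcal H_{i-1}$-measurable. For a function $F$ of $\z^i$, let $MF(\z^{i-1})=\sE[F(\z^i)\mid\z^{i-1}]$ and $QF=a_{t_i-}MF$. Since $\xi^n_{t_i}\bar a_j(t_i-)=\xi^n_{t_{i-1}}a_j(t_i-)/n$, we have for $i\ge1$
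\[
\sE[\gamma^n_i(F)\mid\mathcal H_{i-1}]=\gamma^n_{i-1}(QF),\qquad\gamma_i(F)=\gamma_{i-1}(QF).
\]
Also $\sE[\gamma^n_0(F)]=\gamma_0(F)$. The first assertion follows by induction.

For the second, put $F_i=Q^{k-i}F$, so that $Z_{t_i}F_i(\z^i)=\sE[Z_{t_k}F(\z^k)\mid\z^i]$. Telescoping gives
\[
\gamma^n_k(F)-\gamma_k(F)=\sum_{i=0}^k\Big(\gamma^n_i(F_i)-\sE[\gamma^n_i(F_i)\mid\mathcal H_{i-1}]\Big)=\sum_{i=0}^k\frac{\xi^n_{t_i}}n(S_i+S_i').
\]
Here $S'_0=0$ and $S_i'=\sum_j(o_j-n\bar a_j(t_i-))MF_i(\z^{i-1}_j)$. The term $S_i$ is the sum of the $n$ variables $F_i(\z^i_j)$, each centred given $\mathcal H_{i-1}$ and the offspring numbers. These variables are conditionally independent. Apply \eqref{eq.type} to $S_i$, and Lemma \ref{lem.resampling} and Jensen's inequality to $S_i'$. We obtain
\[
\sE\big[\|S_i+S_i'\|^u\mid\mathcal H_{i-1}\big]\le Cn^{u/2}\,\sE\Big[\frac1n\sum_j\|F_i(\z^i_j)\|^u\Bigm|\mathcal H_{i-1}\Big].
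\]
Multiply by $(\xi^n_{t_i}/n)^u$ and by the indicator of $\{\xi^n_{t_i}\le2\xi_{t_i}\}$, an event that contains $\Omega_k$. By the first assertion, the $i$th term contributes at most
\[
Cn^{-u/2}\xi_{t_i}^{u-1}\,\sE\big[\gamma^n_i(\|F_i\|^u)\big]=Cn^{-u/2}\xi_{t_i}^{u-1}\,\sE\big[Z_{t_i}^{1-u}\|Z_{t_i}F_i(\z^i)\|^u\big].
\]
Jensen's inequality, conditionally on $\z^i$, finishes the proof.
\end{proof}

\subsection{The Fluctuations}

For $z\in\mathbb Z^d$ let $Q_z=z+[0,1)^d$. For a set $A$ of lines we write $\sP(A)$ for $\sP(\z^k\in A)$.

\begin{lemma}\label{lem.cells}
Suppose that $\sigma$ is bounded, and let $k<N$ and $\lambda>0$. Up to a null set, the lines $\z^k$ can be partitioned into Borel cells $A$ with the following properties. Each cell has a label $(z,l)\in\mathbb Z^d\times\{1,2,\dots\}$ and a bounded measurable function $h_A:[0,t_{k+1})\to\R^m$. At most $J(\lambda)<\infty$ cells share a label. Moreover
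\[
\sP(A)\le C\pi_0(Q_z)e^{-cl^2},
\]
and on $A$
\[
\sup_{t<t_{k+1}}|h(v_t)-h_A(t)|\le\lambda l,\qquad \|v\|_{C^{1/4}(I_k)}\le C(1+|z|+l).
\]
The constants $c$ and $C$ do not depend on $\lambda$, and $c,C,J(\lambda)$ do not depend on $\eps$.
\end{lemma}
\begin{proof}
See Appendix A.2.
\end{proof}

\begin{proposition}\label{prop.fluct}
Suppose that $p\ge2$ in case (B), and that $p>1$ in case (U). For $k<N$ let
\[
E_k(\varphi)=\sup_{t\in I_k}\frac{|\rho^n_t(\varphi)-\rho^\eps_t(\varphi)|}{\xi_t}.
\]
Then $\|\one_{\Omega_k}E_k(\varphi)\|_{L^p(\PP^\eps)}\le Cn^{-1/2}$.
\end{proposition}
\begin{proof}
In case (U), take $u=2$, the cells of Lemma \ref{lem.cells}, and $R_A=\lambda l$; the number $\lambda$ is chosen in Step 5. In case (B), take $u=p$, a single cell $A$ containing all lines, $h_A=0$ and $R_A=\sup|h|$. In both cases $|h(v)-h_A|\le R_A$ on $A$. We discard cells of probability zero, since by Lemma \ref{lem.frozen} they almost surely contain no particle line.

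\smallskip\emph{Step 1: a space of functions of time.}
Fix $\eta\in(0,s\wedge1]$. In case (U) we take it so small that
\begin{equation}\label{eq.eta}
q_0\,\frac{2-p}p>d+2(r+\eta),
\end{equation}
after increasing $q_0$ if $r>0$. Choose $b>8/\eta$, and let $B$ be the Sobolev space $W^{\eta/8,b}(I_k)$, with norm
\[
\|g\|_B^b=\int_{I_k}|g(t)|^bdt+\int_{I_k}\int_{I_k}\frac{|g(t)-g(\tau)|^b}{|t-\tau|^{1+\eta b/8}}\,dt\,d\tau .
\]
It is isometric to a closed subspace of an $L^b$ space. By the Sobolev embedding theorem,
\[
c\sup_{I_k}|g|\le\|g\|_B\le C\|g\|_{C^{\eta/4}(I_k)} .
\]
Put $L=1+\sup_{I_k}|\sigma(v)|+[v]_{C^{1/4}(I_k)}$. For $\tau<t$ in $I_k$, the matrix $\omega_t-\omega_\tau$ is nonnegative and its trace is at most $L^2(t-\tau)$. The measure $\Gamma_{v_t,\omega_t}$ is the convolution of $\Gamma_{v_\tau,\omega_\tau}$ with $\Gamma_{v_t-v_\tau,\omega_t-\omega_\tau}$. Since $|\varphi(x)-\varphi(y)|\le C(1+|x|+|y|)^r|x-y|^\eta$, it follows that
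\begin{equation}\label{eq.Phi}
\|\Phi\|_{C^{\eta/4}(I_k)}\le C\Lambda,\qquad\text{where }\Lambda=L^\eta\big(L+\sup_{I_k}|v|\big)^r .
\end{equation}

\smallskip\emph{Step 2: reduction to the cell of the true signal.}
For a cell $A$ and $t<t_{k+1}$, define
\[
\mathcal E^A_t=\exp\Big(\int_0^th_A\cdot dY-\frac12\int_0^t|h_A|^2d\tau\Big),\qquad Z^A_t=\frac{Z_t}{\mathcal E^A_t},\qquad\kappa^A_t=\sE[Z^A_t\mid A].
\]
By Bayes' formula, the posterior probability of the cell is
\begin{equation}\label{eq.post}
m^A_t:=\PP^\eps(\z^k\in A\mid\Y_t)=\frac{\sP(A)\,\mathcal E^A_t\,\kappa^A_t}{\xi_t}.
\end{equation}
Let $F^A(\z^k)$ be the function $t\mapsto\one_A\,a_t\Phi_t/\mathcal E^A_t$ on $I_k$, so that $Z_{t_k}F^A=\one_AZ^A\Phi$. Define the relative error in the cell by
\[
e^A_t=\frac{\big(\gamma^n_k(F^A)-\gamma_k(F^A)\big)(t)}{\sP(A)\,\kappa^A_t},\qquad t\in I_k .
\]
By \eqref{eq.repr} and \eqref{eq.post},
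\begin{equation}\label{eq.mixture}
\frac{\rho^n_t(\varphi)-\rho^\eps_t(\varphi)}{\xi_t}=\sum_Am^A_te^A_t .
\end{equation}
Both $e^A_t$ and $\Omega_k$ are measurable with respect to $\Y_t\vee\sigma(\Xi)$. Under $\PP^\eps$ the variable $\Xi$ is independent of $(\Theta,Y)$, so $m^A_t$ is also the conditional probability of the cell given $\Y_t\vee\sigma(\Xi)$. Hence, on $\Omega_k$, the absolute value of \eqref{eq.mixture} is at most $\E^\eps[H\mid\Y_t\vee\sigma(\Xi)]$, where
\[
H=\one_{\Omega_k}\sum_A\one_{\{\z^k\in A\}}\sup_{\tau\in I_k}|e^A_\tau| .
\]
Since $p>1$, Doob's inequality gives
\begin{equation}\label{eq.doob}
\|\one_{\Omega_k}E_k(\varphi)\|_{L^p(\PP^\eps)}\le\frac p{p-1}\|H\|_{L^p(\PP^\eps)} .
\end{equation}

\smallskip\emph{Step 3: the error in one cell.}
Let $S=\sup_{t<t_{k+1}}|\log Z^A_t|$, and define the following function of $Y$:
\[
K_A=\sE[e^S\mid A]^{2u-1}\;\sE\big[e^{(u-1)S}\|Z^A\Phi\|_B^u\bigm|A\big].
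\]
Step 4 shows that $K_A$ is almost surely finite, so Lemma \ref{lem.frozen} applies to $F^A$. Its $i$th term is
\[
\xi_{t_i}^{u-1}\,\sE\big[\one_AZ_{t_i}^{1-u}\|Z^A\Phi\|_B^u\big]=\sP(A)^u\Big(\frac{\kappa^A_{t_i}}{m^A_{t_i}}\Big)^{u-1}\sE\big[(Z^A_{t_i})^{1-u}\|Z^A\Phi\|_B^u\bigm|A\big],
\]
by \eqref{eq.post}. By Jensen's inequality, $\kappa^A_t$ and $1/\kappa^A_t$ are both at most $\sE[e^S\mid A]$. Therefore
\[
\sE\Big[\one_{\Omega_k}\sup_{I_k}|e^A|^u\Big]\le Cn^{-u/2}K_A\sum_{i=0}^k(m^A_{t_i})^{1-u}.
\]
Condition on $(\Theta,Y)$ and use $p\le u$. This gives
\begin{equation}\label{eq.H}
\E^\eps[H^p]\le Cn^{-p/2}\sum_{i=0}^k\sum_A\sP(A)\,\E^\eps\Big[\big(K_A(m^A_{t_i})^{1-u}\big)^{p/u}\Bigm|\z^k\in A\Big].
\end{equation}

\smallskip\emph{Step 4: moments of $K_A$.}
Work under $\PP^\eps(\cdot\mid\z^k\in A)$. Represent $\sE[\cdot\mid A]$ by an independent line with law $\sP(\cdot\mid A)$ and path $v'$. Put $\theta=h(v)-h_A$ and $\theta'=h(v')-h_A$. Along the line $v'$,
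\[
\log Z^A_t=\int_0^t\theta'\cdot dW^\eps+\int_0^t\Big(\theta'\cdot\theta-\frac12|\theta'|^2\Big)d\tau .
\]
Here $|\theta|,|\theta'|\le R_A$, and $W^\eps$ is a Brownian motion independent of both lines. Doob's inequality for exponential martingales and Kolmogorov's criterion show that, for every $q<\infty$, both $e^S$ and $[\log Z^A]_{C^{1/4}(I_k)}$ have $L^q$ norm at most $Ce^{CR_A^2}$. By \eqref{eq.Phi},
\[
\|Z^A\Phi\|_B\le Ce^S\big(1+[\log Z^A]_{C^{1/4}(I_k)}\big)\Lambda .
\]
The inequalities of Jensen and H\"older now give, for $1\le q<\infty$,
\begin{equation}\label{eq.K}
\E^\eps[K_A^q\mid\z^k\in A]^{1/q}\le Ce^{CR_A^2}\,\sE[\Lambda^{4uq}\mid A]^{1/(4q)},
\end{equation}
where $C$ depends neither on $A$ nor on $\lambda$. The right-hand side is finite. Indeed, in case (B) the variable $\Lambda=L^\eta$ has moments of all orders, uniformly in $\eps$. In case (U) we have $\Lambda\le C(1+|z|+l)^{r+\eta}$ on $A$.

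\smallskip\emph{Step 5: summation over the cells.}
In case (B) there is one cell, $m^A=1$ and $u=p$. The result follows from \eqref{eq.doob}, \eqref{eq.H} and \eqref{eq.K} with $q=1$.

In case (U) we have $u=2$. By the definition of $m^A$,
\[
\E^\eps\big[1/m^A_{t_i}\bigm|\z^k\in A\big]=1/\sP(A).
\]
Apply H\"older's inequality with exponents $2/p$ and $2/(2-p)$ in \eqref{eq.H}; this is where $p<2$ is used. By \eqref{eq.K} with $q=p/(2-p)$ and Lemma \ref{lem.cells},
\[
\E^\eps[H^p]\le Cn^{-p/2}J(\lambda)\sum_{z,l}\big(\pi_0(Q_z)e^{-cl^2}\big)^{1-p/2}e^{C\lambda^2l^2}(1+|z|+l)^{p(r+\eta)} .
\]
Choose $\lambda$ with $C\lambda^2<c(1-p/2)$, so that the sum over $l$ converges. By H\"older's inequality, the remaining sum $\sum_z\pi_0(Q_z)^{1-p/2}(1+|z|)^{p(r+\eta)}$ is at most
\[
\Big(\sum_z\pi_0(Q_z)(1+|z|)^{q_0}\Big)^{1-p/2}\Big(\sum_z(1+|z|)^{2(r+\eta)-q_0(2-p)/p}\Big)^{p/2}.
\]
This is finite by (U) and \eqref{eq.eta}. Together with \eqref{eq.doob}, it proves the proposition.
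\end{proof}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.poly}}

By increasing $p$ we may assume that $p\ge2$ in case (B), and that $p>1$ in case (U). Let $E(\varphi)=\max_{k<N}E_k(\varphi)$, and define the event
\[
\mathcal G=\{D(\one)\le1/2,\ E(\one)\le1/2\}.
\]
For functions of $(Y,\Xi)$, the densities of $\PP$ and $\PP^\eps$ with respect to $\tilde\PP$ are $\rho_{t_N}(\one)$ and $\xi_{t_N}$. On $\{D(\one)\le1/2\}$ the ratio $\rho_t(\one)/\xi_t$ lies in $[1/2,2]$ for all $t\le t_N$. Hence every nonnegative function $\Psi$ of $(Y,\Xi)$ satisfies
\begin{equation}\label{eq.change}
\E\big[\one_{\{D(\one)\le1/2\}}\Psi\big]\le2\,\E^\eps[\Psi].
\end{equation}
Since $\xi^n$ and $\xi$ are continuous, $\Omega_k$ occurs whenever $E_i(\one)\le1/2$ for all $i<k$. Thus $\mathcal G\subset\Omega_k$ for every $k<N$. By considering the first $k$ with $E_k(\one)>1/2$, we also get
\[
\{E(\one)>1/2\}\subset\bigcup_{k<N}\big(\Omega_k\cap\{E_k(\one)>1/2\}\big).
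\]
Propositions \ref{prop.bias} and \ref{prop.fluct}, Markov's inequality and \eqref{eq.change} now give
\begin{equation}\label{eq.good}
\PP(\mathcal G^c)\le C\big(n^{-1/2}+\alpha^{s/2}\big)^p,\qquad\big\|\one_{\mathcal G}\big(D(\varphi)+E(\varphi)\big)\big\|_{L^p(\PP)}\le C\big(n^{-1/2}+\alpha^{s/2}\big).
\end{equation}
Next we use the identity
\[
\pi^n_t(\varphi)-\pi_t(\varphi)=\frac{\rho^n_t(\varphi)-\rho_t(\varphi)-\pi_t(\varphi)\big(\rho^n_t(\one)-\rho_t(\one)\big)}{\xi^n_t}.
\]
On $\mathcal G$ the denominator is at least $\frac14(\xi_t\vee\rho_t(\one))$. With $\Pi=\sup_t|\pi_t(\varphi)|$, it follows that
\begin{equation}\label{eq.final}
e_n(\varphi)\le4\big(D(\varphi)+E(\varphi)\big)+4\Pi\big(D(\one)+E(\one)\big)\qquad\text{on }\mathcal G .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Here $r=0$, so $\Pi\le1$ and $e_n(\varphi)\le2$. The bound \eqref{eq.main} follows from \eqref{eq.good} and \eqref{eq.final}. Under (B) the density $d\tilde\PP/d\PP$ has moments of all orders. The bound under $\tilde\PP$ then follows from \eqref{eq.main} with $2p$ in place of $p$ and the Cauchy--Schwarz inequality.
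\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poly}]
Choose $p'\in(p,2)$ and use \eqref{eq.good} with $p'$. By Doob's inequality applied to $\E[\sup_\tau|\varphi(X_\tau)|\mid\Y_t]$, the variable $\Pi$ has moments of all orders. So \eqref{eq.final} and H\"older's inequality give $\|\one_{\mathcal G}e_n(\varphi)\|_{L^p}\le Cn^{-1/2}$.

On $\mathcal G^c$ a crude bound suffices. Let $\mathcal M_k=1+\max_j(\sup_{I_k}|v_j|+|x_j|)$, where $x_j$ is the point drawn at $t_{k+1}$. Bounding the maximum by a sum gives $\E[\mathcal M_0^q]\le Cn$ and $\E[\mathcal M_k^q]\le Cn\,\E[\mathcal M_{k-1}^q]$. Hence $\|\mathcal M_k\|_{L^q}\le Cn^{N/q}$ for every $q\geq1$. The covariances $\omega_j$ are bounded, so $|\pi^n_t(\varphi)|\le C\mathcal M_k^r$ on $I_k$. Consequently $\|e_n(\varphi)\|_{L^q}\le Cn^{a}$ for every $q<\infty$ and every $a>0$. By H\"older's inequality,
\[
\|\one_{\mathcal G^c}e_n(\varphi)\|_{L^p}\le\PP(\mathcal G^c)^{1/p-1/q}\|e_n(\varphi)\|_{L^q}\le Cn^{a-\frac{p'}2(\frac1p-\frac1q)} .
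\]
As $p'>p$, this is at most $Cn^{-1/2}$ when $q$ is large and $a$ is small.
\end{proof}

\section{Examples}

\subsection{The Bene\v s and Kalman--Bucy Filters}

The numerical experiments of \cite{CL} use a constant $\sigma$, the drift $f(x)=\mu\sigma\tanh(\mu x/\sigma)$, the sensor function $h(x)=h_1x+h_2$, a deterministic $X_0$, and the test functions $x^2$ and $x^3$. Neither this $h$ nor these test functions are bounded. Theorem \ref{thm.poly} applies with $s=2$. It gives the rate $n^{-1/2}$ in $L^p$, uniformly on $[0,T]$, for every $p<2$ and every $\alpha=O(n^{-1/2})$. The same holds for all the conditional moments in every time-homogeneous Kalman--Bucy model, whether or not the signal is stable.

\subsection{Proof of Theorem \ref{thm.sharp}}

Let $G,G'$ be independent standard normal variables. In (iv) and (v) we fix a time $t\in(0,T]$ with $t<\delta$, so that no correction has yet taken place.

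\begin{proof}[Proof of (i)]
Take $\varphi(x)=|\sin(\pi x)|^s+\sin x$. Then $\pi_0(\varphi)=0$ and
\[
\pi^n_0(\varphi)=\E\big|\sin(\pi\sqrt{\alpha\beta}\,G)\big|^s+e^{-\alpha\beta/2}\,\frac{\sin1}n\sum_jv_j(0).
\]
The first term is a constant $a\ge c\,\alpha^{s/2}$. The second is a symmetric variable $S$ with $\E|S|\ge cn^{-1/2}$. By symmetry, $\E|a+S|\ge a\vee\E|S|$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $d=1$, $\sigma=h=0$, $X_0=0$, $f(x)=|\sin x|^s$ and $\varphi=\arctan$. Then $X=0$. Fix $t\in(\delta,2\delta)$ with $t\le T$, and let $\psi$ be the flow of $f$ over time $t-\delta$. We have
\[
\E[\pi^n_t(\varphi)]=\E\arctan\big(\psi(\sqrt{\alpha\beta}\,G)+\sqrt{\alpha\beta}\,G'\big).
\]
This expectation vanishes if $\psi$ is replaced by the identity. Since $\psi(x)\ge x$ everywhere and $\psi(x)\ge x+cx^s$ on $[0,1]$, it is at least $c\,\alpha^{s/2}$.
\end{proof}

\begin{proof}[Proof of (iii)]
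Suppose that the claim fails. The maps $\varphi\mapsto\sqrt n\,\E[e_n(\varphi)]$ are continuous seminorms on the space of bounded continuous functions. By the Banach--Steinhaus theorem they are bounded by $C\sup|\varphi|$, uniformly in $n$. For $\varphi=\cos$ the bias at time $0$ is $e^{-1/2}(1-e^{-\alpha_n\beta/2})$ in absolute value, so $\alpha_n\to0$.

Now let $\varphi_K(x)=\cos(Kx)$, and fix distinct times $\tau_1,\dots,\tau_J$ in $(0,\delta\wedge T)$. At these times
\[
\pi^n_\tau(\varphi_K)=e^{-K^2\alpha_n(\beta+\tau)/2}\,\frac1n\sum_j\cos\big(Kv_j(\tau)\big),
\]
and the $v_j$ are independent and identically distributed. Centring costs at most a factor of two. The central limit theorem and Fatou's lemma therefore give $\E\max_i|N_i|\le2C$, where $(N_i)$ is centred Gaussian with the covariance of $(\cos(KX_{\tau_i}))_{i\le J}$. As $K\to\infty$, this covariance tends to $\frac12\mathrm{Id}$. So the expected maximum of $J$ independent normal variables is bounded in $J$, which is false.
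\end{proof}

\begin{proof}[Proof of (iv)]
Let $g=d\pi_t/d\pi_0$, which is proportional to $\exp(-t|x-Y_t/t|^2/2)$. The particles do not move, and
\[
\pi^n_t(\varphi)=e^{-\pi^2\alpha\beta/2}\,\frac{\sum_jg(v_j(0))\varphi(v_j(0))}{\sum_jg(v_j(0))} .
\]
Given $Y$, the ratio satisfies a central limit theorem with variance $\Sigma=\pi_0\big(g^2(\varphi-\pi_t(\varphi))^2\big)$. Run the algorithm twice, independently given $Y$. The difference of the two outputs has $L^p$ norm at most $2\|e_n(\varphi)\|_{L^p}$. By Fatou's lemma,
\[
\liminf_n n^{p/2}\,\E[e_n(\varphi)^p]\ge c\,\E[\Sigma^{p/2}],
\]
whatever the sequence $\alpha_n\in[0,1]$. It remains to make the right-hand side infinite.

Suppose that $\pi_0$ is carried by $\mathbb Z^d$, and let $\mathbf e$ be the first unit vector. Suppose that every $z$ in some set $\mathcal Z\subset\mathbb Z^d$ satisfies
\begin{equation}\label{eq.lattice}
\pi_0(z+\mathbf e)\ge c\,\pi_0(z)>0,\qquad\pi_0(x)\le Ce^{t|x-z|^2/8}\pi_0(z)\quad\text{for all }x .
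\end{equation}
On the event $\{X_0=z,\ |W_t|\le t\}$ we have $|x-Y_t/t|^2\ge\frac12|x-z|^2-1$. By \eqref{eq.lattice}, both $\pi_t(z)$ and $\pi_t(z+\mathbf e)$ are then at least $c$. The function $\varphi$ takes the values $\pm1$ on $\mathbb Z^d$, with opposite signs at these two points. Hence on this event
\[
\Sigma\ge\frac{\pi_t(z)^2}{\pi_0(z)}\big(\varphi(z)-\pi_t(\varphi)\big)^2\ge\frac c{\pi_0(z)},
\]
and so $\E[\Sigma^{p/2}]\ge c\sum_{z\in\mathcal Z}\pi_0(z)^{1-p/2}$.

For (a), take $\mathcal Z=\mathbb Z^d$ and $\pi_0(z)\propto(1+|z|)^{-2d/(2-p)}(\log(2+|z|))^{-2}$. Then \eqref{eq.lattice} holds and the moment of order $dp/(2-p)$ is finite. The last sum diverges because $2-p\le1$.

For (b), take $\mathcal Z=\{4^k:k\ge1\}$ and $\pi_0(z)=\pi_0(z+1)\propto e^{-tz^2/32}$ for $z\in\mathcal Z$. Any atom heavier than $z$ is at distance at least $z/2$ from it, so \eqref{eq.lattice} holds. Every term of the sum equals one.

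For (c), let $\pi_0=\Gamma_{0,a}$. Then $\pi_t=\Gamma_{\mu,a'}$, where $a'=a/(1+at)$ and $\mu$ has law $\Gamma_{0,a-a'}$. Completing the square shows that $g^2\pi_0$ is a constant multiple of $\exp(\mu^2/(2a-a'))$ times a Gaussian law of fixed variance. The variance of $\varphi$ under such a law is bounded below, uniformly in its mean. Thus $\Sigma\ge c\exp(\mu^2/(2a-a'))$, and $\E[\Sigma^{p/2}]=\infty$ as soon as $p\ge2+1/(at)$.
\end{proof}

\begin{proof}[Proof of (v)]
Take $d=3$, $\sigma(x)=(0,x_1,0)^\top$, $h(x)=x_2$ and $\varphi(x)=\sin(\pi x_3/2)$. Let $X_0=(R,0,S)$, where $\PP(R=k)\propto e^{-tk/4}$ for $k\ge1$, and $S$ is an independent symmetric sign. Then $\pi_t(\varphi)=0$ and $\pi^n_t(\varphi)=\sum_j\bar a_j(t)S_j$, with independent signs $S_j$ that are independent of the weights. Given $Y$, the strong law of large numbers gives
\[
n\sum_j\bar a_j(t)^2\to\sE[Z_t^2]/\sE[Z_t]^2\in(0,\infty].
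\]
By Khintchine's inequality and Fatou's lemma, for every $k$,
\[
\liminf_n\sqrt n\,\E[e_n(\varphi)]\ge c\,\tilde\E\big[\sE[Z_t^2]^{1/2}\big]\ge c\,\PP(R=k)^{1/2}\,\tilde\E\big[\sE[Z_t^2\mid R=k]^{1/2}\big].
\]
Let $\E_k$ denote expectation under $\PP(\cdot\mid R=k)$, and put $g=Z_t/\sE[Z_t\mid R=k]$. The last expectation equals $\E_k\big[\E_k[g\mid\Y_t]^{1/2}\big]$. By Jensen's inequality, it is at least $\exp(\frac12\E_k[\log g])$.

Now $\E_k[\log g]$ is the mutual information between signal and observation up to time $t$. By Duncan's formula \cite{Du}, it equals half the time integral of the mean square filtering error. Given $R=k$ the model is linear, and the Riccati equation shows that this error at time $\tau$ is $k\tanh(k\tau)$. So $\E_k[\log g]=\frac12\log\cosh(kt)$. The lower bound is therefore at least $c\,e^{-tk/8}\cosh(kt)^{1/4}$, which is unbounded in $k$.
\end{proof}

\section{Conclusions}

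On a bounded time interval, the worst-case error of the Gaussian mixture filter for $C^s_b$ test functions is of order $n^{-1/2}+\alpha^{s/2}$. The Monte Carlo rate is thus guaranteed exactly when $\alpha=O(n^{-1/s})$, and the choice $\alpha\propto n^{-1/2}$ of \cite{CL} corresponds to $s=2$. The rate persists for drifts and sensor functions of linear growth in $L^p$ with $p<2$. It does not persist in mean square.

Our constants depend on $T$ and $\delta$, and we prove nothing uniform in either. The lower bounds are worst-case statements, so the bias may be smaller for particular models, for instance when the filter has a smooth density.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.resampling}}

For multinomial resampling, the sum consists of $n$ independent centred copies of $g_I$, where $I$ has law $(\bar a_j)$. The claim follows from \eqref{eq.type}.

For the TBBA, write the number of offspring at a node $\nu$ as $[w_\nu]+b_\nu$. Then $b_\nu\in\{0,1\}$ has mean $\{w_\nu\}$. If $\nu$ has children $\nu'$ and $\nu''$, then
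\[
b_{\nu'}+b_{\nu''}=b_\nu+\chi_\nu,\qquad\text{where }\chi_\nu=\{w_{\nu'}\}+\{w_{\nu''}\}-\{w_\nu\}\in\{0,1\}.
\]
So one child receives the value $b_\nu$, and the other receives the deterministic value $\chi_\nu$. A choice is needed only when $b_\nu=1-\chi_\nu$, and it is then made with a fixed probability. We may therefore realise the algorithm with $n-1$ independent coins, one for each internal node. The coin at $\nu$ names the child that inherits $b_\nu$.

Reveal the coins one at a time, in an order in which every node comes after its descendants. At each stage the leaves are partitioned into maximal subtrees all of whose coins are known; a single leaf counts as such a subtree. Consider one of them, with root $\nu$. All its leaves have known values, except the one reached from $\nu$ by following the heirs, whose value is $b_\nu$. Now $b_\nu$ depends only on the coins at the strict ancestors of $\nu$, which have not been revealed. Its conditional mean is therefore $\{w_\nu\}$.

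Revealing the next coin merges two such subtrees. It changes the conditional mean of at most two of the $o_j$, each by at most one. Thus $o_j-n\bar a_j=\sum_{l=1}^{n-1}d_{l,j}$, where the vectors $(d_{l,j})_j$ are martingale differences with at most two nonzero coordinates, and $|d_{l,j}|\le1$. Since $u\ge2$,
\[
\sum_l\E\Big\|\sum_jd_{l,j}g_j\Big\|^u\le2^{u-1}\sum_j\|g_j\|^u\sum_l\E[d_{l,j}^2]=2^{u-1}\sum_j\|g_j\|^u\,\mathrm{Var}(o_j).
\]
Finally $\mathrm{Var}(o_j)\le\{n\bar a_j\}\le n\bar a_j$, and \eqref{eq.type} gives the claim. \qed

\subsection{Proof of Lemma \ref{lem.cells}}

For a path $w$ on $[0,t_{k+1})$ put $\|w\|_*=\max_{i\le k}\|w\|_{C^{1/4}(I_i)}$. Let $x^z$ solve $\dot x=f(x)$ with $x_0=z$. Since $f$ has linear growth, $\|x^z\|_*\le C(1+|z|)$. On $\{X_0\in Q_z\}$, the difference $w=v-x^z$ satisfies
\[
w_t=X_0-z+\int_0^t\big(f(v_\tau)-f(x^z_\tau)\big)d\tau+M_t,
\]
where, for $t\in I_i$,
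\[
M_t=\sqrt{1-\eps^2}\int_0^t\sigma(v)\,dV+\eps\Big(\sqrt\beta\sum_{i'<i}G_{i'}+\int_0^{t_i}\sigma(v)\,dV'\Big).
\]
Gronwall's inequality gives $\|w\|_*\le C(1+\|M\|_*)$.

Condition on $X_0$. As $\sigma$ is bounded, $\|M_{t_i}\|_{L^q}\le C\sqrt q$, and $\|M_t-M_\tau\|_{L^q}\le C\sqrt{q|t-\tau|}$ for $t,\tau\in I_i$. Here $C$ does not depend on $q\ge2$, $\eps$ or $X_0$. For $q\ge8$, dyadic chaining bounds the $L^q$ norm of $[M]_{C^{1/4}(I_i)}$ by
\[
C\sum_{j\ge0}2^{j/4}\,2^{j/q}\,\sqrt q\,2^{-j/2}\le C\sqrt q .
\]
So $\|w\|_*$ is sub-Gaussian given $X_0$, uniformly in $X_0$ and $\eps$. In particular
\begin{equation}\label{eq.tail}
\sP\big(X_0\in Q_z,\ \|w\|_*\ge l-1\big)\le C\pi_0(Q_z)e^{-cl^2},\qquad l\ge1 .
\end{equation}

Let $L_h>0$ be a Lipschitz constant for $h$. By the Arzel\`a--Ascoli theorem, the unit ball of $\|\cdot\|_*$ contains finitely many paths $w^1,\dots,w^{J(\lambda)}$ that form a $(\lambda/L_h)$-net of it in the supremum norm. Define the cell $A_{z,l,j}$ by three conditions: $v_0\in Q_z$; $l-1\le\|w\|_*<l$; and $j$ is the first index with $\sup|w/l-w^j|\le\lambda/L_h$. For this cell put $h_A=h(x^z+lw^j)$. Then on the cell $|h(v)-h_A|\le\lambda l$ and $\|v\|_*\le C(1+|z|)+l$. The bound on its probability is \eqref{eq.tail}. \qed

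\end{document}
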